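\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{asp}{Assumption}
\Crefname{asp}{Assumption}{Assumptions}
\Crefname{prop}{Proposition}{Propositions}
\Crefname{lem}{Lemma}{Lemmas}
\Crefname{cor}{Corollary}{Corollaries}
\Crefname{thm}{Theorem}{Theorems}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Capture history analysis without detection times: \\
a computational threshold for single-catch and removal surveys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
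Traps that close on capture make the capture histories of different animals dependent. Baer, Borchers and Distiller recently gave a tractable likelihood for such surveys when every capture time is known, and left open the case of missing or interval-censored times.
We show that tractability in that case is governed by a threshold. Let $m$ be the number of occasions, and let $H$ bound the capture hazard that one animal can accumulate during a censoring interval. We approximate the likelihood to any relative error in randomized polynomial time when $mH\le R_*-O(\kappa/m)$, where $R_*\approx5.74$ is explicit and $\kappa$ is the largest number of captures of one animal. For $H>R_*/(m-1)$, even very crude approximation is NP-hard. The threshold is therefore asymptotically sharp for removal surveys, and for single-catch surveys with $\kappa=o(m)$. With no restriction on recaptures, the algorithm applies for $mH\le e-o(1)$. Its guarantee holds for every abundance, density surface, trap layout and level of trap saturation. We also show that evaluation to high precision is NP-hard for every $H>0$.
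\end{abstract}

\section{Introduction}
\label{s:introduction}

Live-trapping surveys commonly use traps that hold one animal at a time. The traps are checked at the end of each occasion, and the animals in them are either released, as in a single-catch spatial capture-recapture (SCR) survey, or taken out of the population, as in a removal survey. Unless the traps carry timers, the surveyor learns which animal was in which trap but not when the door closed. The missing times matter, because each closure lowers the capture hazard of the animals still at large.

Likelihood methods for SCR are well established when animals do not compete for traps \citep{BorchersEfford2008}. \citet{efford2009density} left the single-catch likelihood as an open problem. Data without times are usually analyzed with a misspecified multi-catch likelihood, or else by simulation and inverse prediction \citep{efford2004density,efford2023ipsecr}.

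Known capture times make the problem much easier. \citet{distiller2015singlecatch} proposed an estimator for this case, and \citet[Theorem~1]{baer2026} derived the exact likelihood for single-catch and removal surveys, among others. It is a product of one spatial integral per animal. They pointed out that the likelihood for interval-censored times is the integral of theirs over the unknown times, and left its computation open. That integral has one dimension per capture and does not factorize. The complexity of counting the orderings consistent with interval-censored data has been studied by \citet{loots2026}, but here the orderings have unequal weights, which depend on latent activity centers shared across occasions. We know of no earlier polynomial-time guarantee or hardness result for this likelihood.

In this work we drop the requirement that capture times be known, and we locate the point at which tractability is lost. If an animal's unresolved hazard, totaled over many occasions, is less than about $5.74$ and no animal is caught on more than a small fraction of the occasions, then the likelihood can be approximated in polynomial time. Above that value, approximation is NP-hard. The condition concerns the hazard faced by one animal. It does not limit the hazard faced by a trap, which grows with abundance.

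The algorithm uses standard components, namely data augmentation \citep{tanner1987} and annealing \citep{jerrum1993}; the new part is its analysis. We bound a spectral gap by squaring the generator of a Gibbs sampler, which is the Bochner method of \citet{bakry1985} and \citet{boudou2006}. Recent applications to spin systems include \citet{gobel2026} and \citet{chen2026}, and \citet{wang2026} and \citet{leake2026} also work from two-site estimates. We need an asymmetric two-site estimate, together with a variance bound that is uniform in trap saturation. Our hardness proof follows the bistable-gadget strategy of \citet{sly2010}, in the mean-field form used for Ising models by \citet{galanis2024,galanis2026}, and realizes the gadgets with half-normal hazards in the plane.

\Cref{sec:meth} states the model and the main theorem and then draws out the consequences for each type of survey. \Cref{discussion} describes what remains open. All proofs are in the appendices.

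\section{Methodology}
\label{sec:meth}

\subsection{Setup}
\label{sec:setup}

A population of $N$ animals is surveyed with $K$ traps on occasions $j=1,\dots,m$. A capture closes the trap and holds the animal until the occasion ends. All traps are then reset, and the animals in them are released (single-catch survey) or not (removal survey).

\begin{asp}
\label{asp:iid}
The activity centers $s_1,\dots,s_N$ are independent draws from a mass function $f$ on a finite mesh $\mathcal E\subset\mathbb R^2$.
\end{asp}

\noindent Spatial integrals in SCR are routinely computed on a mesh. Our bounds on the number of sampler updates do not depend on its size.

\begin{asp}
\label{asp:haz}
Each occasion has unit length. Given the centers and the past, an animal at large with center $s$ enters an open trap $k$ at rate $h_k(s)\ge0$.
\end{asp}

\noindent After a change of clock, this covers hazards $\alpha(t)g(\|s-x_k\|)$, where $x_k$ is the position of trap $k$ and the activity pattern $\alpha$ has the same integral on every occasion. The half-normal model is $g(d)=\lambda_0e^{-d^2/(2\sigma^2)}$.

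\begin{asp}
\label{asp:cens}
For each trap and occasion, it is fixed in advance whether a capture time is recorded exactly or only up to the cell of a given partition of the occasion into intervals.
\end{asp}

Suppose that $n$ distinct animals are caught. Capture $c=1,\dots,M$ involves animal $i_c$, trap $k_c$ and occasion $j_c$, and its time $t_c$ within the occasion lies in an observed window $I_c\subseteq[0,1]$, which may be a point. Let $\delta$ be the greatest window length. We write $H$ for a bound on the \emph{unresolved hazard},
\begin{equation}
\label{eq:H}
    \delta\max_{s\in\mathcal E}\sum_{k=1}^Kh_k(s)\le H,
\end{equation}
and $\kappa\in\{1,\dots,m\}$ for a bound on the number of captures of any one animal. Known times correspond to $\delta=0$, and a survey without timers to $\delta=1$.

\subsection{Likelihood}
\label{likelihood}

Let $T_{kj}$ be the time for which trap $k$ is open on occasion $j$, and let $u_{ij}$ be the time for which animal $i$ is at large. Thus $T_{k_cj_c}=u_{i_cj_c}=t_c$, we have $u_{ij}=0$ if animal $i$ was removed earlier, and all other values are $1$. The exposure of animal $i$ is
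\begin{equation*}
    X_i(s,\pmb t):=\sum_{j=1}^m\sum_{k=1}^Kh_k(s)\min(u_{ij},T_{kj}),
    \qquad \pmb t=(t_1,\dots,t_M).
\end{equation*}
Let $\nu$ be the product over $c$ of Lebesgue measure on $I_c$, or of a unit mass when $I_c$ is a point.

\begin{lem}
\label{lem:lik}
Under \Cref{asp:iid,asp:haz,asp:cens}, the observed data have likelihood
\begin{equation}
\label{eq:lik}
    L=\binom Nn\int\prod_{i=1}^N\Biggl[\sum_{s\in\mathcal E}f(s)\,e^{-X_i(s,\pmb t)}\prod_{c:\,i_c=i}h_{k_c}(s)\Biggr]\nu(\d\pmb t).
\end{equation}
\end{lem}

When $\delta=0$ there is nothing to integrate, and \eqref{eq:lik} is the likelihood of \citet[Theorem~1]{baer2026}. The integrated form is the one they anticipated. Our concern is whether it can be computed.

The input consists of the data and rational values of $f$, the hazards and the window endpoints. Its size counts $N$, $K$ and $m$ in unary. An \emph{approximation scheme} is a randomized algorithm that, given $\varepsilon\in(0,1)$, returns $\log L$ to within $\varepsilon$ with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$. Define
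\begin{equation}
\label{eq:Rstar}
    \psi(b):=\log\int_0^1e^{-bt}\,\d t,
    \qquad
    \frac1{R_*}:=\max_{b>0}\,b\,\psi''(b)=\max_{b>0}\left\{\frac1b-\frac{b}{4\sinh^2(b/2)}\right\}.
\end{equation}
Numerically $R_*\approx5.74$, with the maximum near $b=3.82$. Taking $b=4$ shows that $R_*<6$.

\begin{thm}
\label{thm:main}
Under \Cref{asp:iid,asp:haz,asp:cens}, the following hold for both single-catch and removal surveys.
\begin{enumerate}
\item[(a)] There is an approximation scheme for $L$ on all inputs that satisfy at least one of
\begin{align}
    \frac{mH}{R_*}+30\kappa H&\le1,\label{eq:sharp}\\
    \frac{mH}{e}+5\sqrt H&\le1.\label{eq:general}
\end{align}
\item[(b)] For every fixed $m\ge2$ and $H>R_*/(m-1)$, it is NP-hard to approximate $L$ within a factor $\exp(N^{1/3})$.
\item[(c)] For every fixed $m\ge2$ and $H>0$, no algorithm returns $\log L$ to within $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$, unless $\mathrm P=\mathrm{NP}$.
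\end{enumerate}
Parts (b) and (c) hold already for half-normal hazards, $\kappa=1$ and $\delta=1$.
\end{thm}

Parts (a) and (b) meet at $mH=R_*$ as $\kappa/m\to0$. Part (c) explains why we settle for an approximation scheme. The known-time likelihood can be evaluated rapidly to any number of digits, and this property is lost without times, however small the hazards are.

\subsection{Single-catch traps}
\label{sec:single}

The algorithm restores the missing centers and times. Their conditional law given the data has the form
\begin{equation}
\label{eq:post}
    \mu(\d\pmb s,\d\pmb t)\propto\exp\Bigl\{-\sum_{i=1}^NX_i(s_i,\pmb t)\Bigr\}\prod_{i=1}^N\pi_i(\d s_i)\,\nu(\d\pmb t),
\end{equation}
where $\pi_i(s)\propto f(s)\prod_{c:i_c=i}h_{k_c}(s)$. The Gibbs sampler picks a center or a censored time uniformly at random and redraws it given everything else. A center is drawn from the mesh, and a time from a piecewise exponential density with at most $K$ pieces.

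\begin{prop}
\label{prop:gap}
Suppose that \eqref{eq:sharp} or \eqref{eq:general} holds. For arbitrary probability measures $\pi_i$ on $\mathcal E$, the Gibbs sampler for \eqref{eq:post} has spectral gap at least $1/\{36m(N+M)\}$.
\end{prop}

It may be surprising that saturation plays no role. If many animals press on a trap with total hazard $B$, then its closure affects all of them, but its closing time has conditional variance at most $1/B^2$. The relevant quantity is $B$ times this variance, which is largest at moderate pressure. This is the origin of \eqref{eq:Rstar}.

Condition \eqref{eq:general} allows any pattern of recaptures. Its proof uses \eqref{eq:H} for one animal and one occasion at a time, so it also applies to hazards $h_{ikj}(s)$ that satisfy \eqref{eq:H} for each $i$ and $j$. This covers unequal occasions, traps that are undeployed on some occasions, and a behavioral response to first capture. A random abundance is also allowed.

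\begin{cor}
\label{cor:pois}
\Cref{thm:main}(a) remains true when $N$ is Poisson with mean $\bar N$, with $\lceil\bar N\rceil$ replacing $N$ in the input size.
\end{cor}

As an example, the simulation design of \citet{baer2026} has $m=10$ and $\sum_kh_k(s)<1.41$. Condition \eqref{eq:general} then holds at every abundance if times are recorded to $1/48$ of an occasion, which is half an hour for daily checks.

\subsection{Removal surveys}
\label{sec:removal}

In a removal survey $\kappa=1$, so the theorem locates the threshold with no restriction on the data. Let $H_m$ be the supremum of those $H$ for which removal surveys with $m$ occasions satisfying \eqref{eq:H} admit an approximation scheme. Parts (a) and (b) give the following.

\begin{cor}
\label{cor:removal}
If $\mathrm{NP}\ne\mathrm{RP}$, then for every $m\ge2$,
\begin{equation*}
    \frac{R_*}{m+30R_*}\le H_m\le\frac{R_*}{m-1}.
\end{equation*}
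In particular, $mH_m=R_*+O(1/m)$.
\end{cor}

The obstruction is a feedback between abundance and closing times. If many animals live near a group of traps, those traps probably closed early, which makes it plausible that many animals lived there without being caught. If few live there, the traps probably stayed open, which makes uncaught residents less plausible. Above $R_*$, both explanations can be self-consistent. Choosing between them across a landscape can then encode a hard combinatorial problem.

\section{Discussion}
\label{discussion}

\citet{baer2026} showed that competition for traps causes no computational difficulty once capture times are known. We have shown that tractability survives the loss of those times over an explicit range of hazards, and that the range cannot be enlarged to leading order when $\kappa=o(m)$. Unless $\mathrm{NP}=\mathrm{RP}$, no efficient method can evaluate the likelihood sought by \citet{efford2009density} for all data and parameter values.

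Three limitations should be kept in mind. First, the threshold is sharp only as $m$ grows. For a ten-occasion removal survey we prove tractability for $H\le0.031$ and hardness for $H\ge0.64$, and we have not optimized the constants in \eqref{eq:sharp} and \eqref{eq:general}. Second, when an animal may be caught on a fixed fraction of the occasions, we only place the limiting threshold for $mH$ between $e$ and $R_*$. Third, hardness is a worst-case statement, proved with clustered traps, patchy habitat and specially chosen data. The sampler remains valid above the threshold and may work well there on typical data. We have not studied that question, either theoretically or numerically.

\appendix

\section{Proofs for the likelihood and the algorithm}

\begin{proof}[Proof of \Cref{lem:lik}]
Given the centers, the survey is a sequence of races between exponential clocks. The density of a complete labeled history is therefore $\prod_ch_{k_c}(s_{i_c})\exp\{-\sum_iX_i(s_i,\pmb t)\}$. For a fixed history this is a product over animals, so the centers can be summed out separately. There are $n!\binom Nn$ ways to label the captured animals, and we drop the constant $n!$. By \Cref{asp:cens}, the recorded windows are observed exactly when $t_c\in I_c$ for all $c$. Integrating over this set gives \eqref{eq:lik}.
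\end{proof}

\subsection{Two inequalities}

The first inequality controls a single capture time.

\begin{lem}
\label{lem:one}
Let $z$ have density $p\propto e^{-A}$ on $[0,l]$, where $0<l\le1$ and $A$ is Lipschitz with $0\le B\le A'\le B+W$.
\begin{enumerate}
\item[(i)] $\Var z\le\min(1/9,1/B^2)$. In particular, $B\Var z\le1/3$.
\item[(ii)] $B\Var z\le e^W/R_*$.
\item[(iii)] If Lipschitz functions $\phi_x$ satisfy $0\le\phi_x'\le\eta_x$ and $\sum_x\phi_x'\le A'$, then
\begin{equation*}
    \sum_x\frac{\Var\phi_x(z)}{\eta_x}\le\min\Bigl(\frac1e,\ \frac19\sum_x\eta_x\Bigr).
\end{equation*}
\end{enumerate}
Here and below, terms with $\eta_x=0$ are omitted.
\end{lem}

\begin{proof}
(i) Integrating the derivatives of $z^2(l-z)p(z)$ and $z^2p(z)$ gives $3\E z^2\le2\E z$ and $B\,\E z^2\le2\E z$. An inequality $\E z^2\le a\E z$ implies $\Var z\le a^2/4$.

(ii) Let $p_0\propto e^{-Bz}$ on $[0,l]$. Then $p\le e^Wp_0$, so $B\Var z\le e^WB\Var_{p_0}z=e^WBl^2\psi''(Bl)\le e^W/R_*$.

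(iii) The second bound follows from $\Var\phi_x(z)\le\eta_x^2\Var z$. For the first, if $u<v$ then
\begin{equation*}
    \{\phi_x(v)-\phi_x(u)\}^2=2\int_u^v\phi_x'(y)\{\phi_x(y)-\phi_x(u)\}\,\d y\le2\eta_x\int_u^v\phi_x'(y)(y-u)\,\d y.
\end{equation*}
Also $\int_u^vA'(y)(y-u)\,\d y=\int_u^v\{A(v)-A(y)\}\,\d y$. Since $\Var\phi_x(z)=\iint_{u<v}\{\phi_x(v)-\phi_x(u)\}^2p(u)p(v)\,\d u\,\d v$, the sum in (iii) is at most
\begin{equation*}
    2\iiint_{u<y<v}p(u)p(v)\{A(v)-A(y)\}\,\d u\,\d y\,\d v.
\end{equation*}
The inequality $ae^{-a}\le1/e$ gives $p(v)\{A(v)-A(y)\}\le p(y)/e$. The variable $v$ ranges over an interval of length at most $1$, and $\iint_{u<y}p(u)p(y)\,\d u\,\d y=1/2$.
\end{proof}

The second inequality compares the Gibbs updates of two coordinates.

\begin{lem}
\label{lem:two}
Let $(y,z)$ have density proportional to $e^{-\phi(y,z)}$ with respect to a product of probability measures, with $\phi$ bounded. For bounded $F(y,z)$, put
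\begin{equation*}
    U=F-\E(F\mid z),\quad V=F-\E(F\mid y),\quad a=\E(U\mid y),\quad
    \ell=\frac{e^\phi}{\E(e^\phi\mid y)},\quad r=a(\ell-1).
\end{equation*}
Then $\E(UV)\ge\E(rV)-\E(r^2)/4$.
\end{lem}

\begin{proof}
Let $D=U-a\ell$, so that $\E(D\mid y)=0$. For bounded $g$, the quantity $\E\{\ell g(z)\mid y\}$ is the mean of $g$ under the reference measure for $z$, and so does not depend on $y$. As $\E a=0$ and $\E(U\mid z)=0$, it follows that $\E\{Dg(z)\}=0$. Thus $D$ is orthogonal to functions of $y$ and to functions of $z$, and in particular to $a$ and to $U-V$. Using $U=D+a+r$ and $\E(aV)=0$, we get
\begin{equation*}
    \E(UV)=\E(DU)+\E(rV)=\E(D^2+Dr)+\E(rV)\ge\E(rV)-\E(r^2)/4.\qedhere
\end{equation*}
\end{proof}

\subsection{The spectral gap}

\begin{proof}[Proof of \Cref{prop:gap}]
If $\delta=0$, then $\mu$ is a product measure and the gap is at least $1/N$. Otherwise, divide all times by $\delta$ and multiply all hazards by $\delta$. Windows then have length at most $1$, and $\sum_kh_k(s)\le H$. Increase $H$ until the assumed condition, \eqref{eq:sharp} or \eqref{eq:general}, is an equality. In both cases $1/36\le mH<6$.

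The coordinates $x$ of the sampler are the centers, indexed by $i$, and the censored times, indexed by $c$. Let $P_x$ and $\Var_x$ denote expectation and variance given all coordinates except $x$, and let $\mathcal G=\sum_x(I-P_x)$. For bounded $F$, write $U_x=F-P_xF$. We shall prove
\begin{equation}
\label{eq:bochner}
    \E(\mathcal GF)^2\ge H\sum_x\E U_x^2=H\,\E(F\,\mathcal GF).
\end{equation}
The operator $\mathcal G$ is bounded, self-adjoint and nonnegative on $L^2(\mu)$, so \eqref{eq:bochner} excludes spectrum in $(0,H)$. Its kernel consists of the constants, because $\mu$ is equivalent to a product measure. There are at most $N+M$ coordinates, so the proposition follows.

\emph{Step 1: orienting the interactions.}
Two centers are conditionally independent given the other coordinates, as are two times on different occasions. For these pairs, \Cref{lem:two} with $\phi=0$ gives $\E(U_xU_{x'})\ge0$. We write each remaining pair as $x\to c$. To it we attach a function $\phi_{xc}$ that contains all terms of $\sum_iX_i$ involving both coordinates, and a bound $\eta_{xc}$ on the slope of $\phi_{xc}$ in $t_c$.

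For a center, set $i\to c$ and $\phi_{ic}=X_i$. Take $\eta_{ic}=H$ if $i=i_c$, take $\eta_{ic}=0$ if $i$ was removed before occasion $j_c$, and take $\eta_{ic}=h_{k_c}(s_i)$ otherwise.

For two times on the same occasion, set $c'\to c$ if $h_{k_c}(s_{i_{c'}})>h_{k_{c'}}(s_{i_c})$, breaking ties by index, and take
\begin{equation*}
    \eta_{c'c}=h_{k_c}(s_{i_{c'}})+h_{k_{c'}}(s_{i_c}),\qquad\phi_{c'c}=\eta_{c'c}\min(t_{c'},t_c).
\end{equation*}
The orientations and the numbers $\eta_{xc}$ depend only on the centers. Captures on one occasion use distinct traps, so
\begin{equation}
\label{eq:rows}
    \sum_{c:\,j_c=j,\ i_c\ne i}\eta_{ic}\le H\quad\text{for all }i,j,
    \qquad
    \sum_{c:\,c'\to c}\eta_{c'c}\le2H\quad\text{for all }c'.
\end{equation}
The conditional density of $t_c$ is proportional to $e^{-A}$, where $A=\sum_i\phi_{ic}$. Each $\phi_{xc}$ is nondecreasing in $t_c$, and $\sum_{c'\to c}\phi_{c'c}'\le A'$. Hence \Cref{lem:one}(iii) applies to any set of centers, and separately to the times $c'\to c$.

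\emph{Step 2: a weighted bound.}
Put $a_{xc}=P_cU_x$ and $r_{xc}=a_{xc}(e^{\phi_{xc}}/P_ce^{\phi_{xc}}-1)$. Apply \Cref{lem:two} to each pair $x\to c$, conditionally on the other coordinates. This gives
\begin{equation}
\label{eq:expand}
    \E(\mathcal GF)^2\ge\sum_x\E U_x^2+\sum_c\E\Bigl[2U_c\sum_{x\to c}r_{xc}-\frac12\sum_{x\to c}r_{xc}^2\Bigr].
\end{equation}
As a function of $t_c$, $\phi_{xc}$ varies by at most $2H$. Therefore
\begin{equation*}
    P_cr_{xc}^2\le e^{4H}a_{xc}^2\Var_c\phi_{xc}\le e^{4H}a_{xc}^2\eta_{xc}^2/9.
\end{equation*}
Suppose that we have weights $b_{xc}$, depending only on the centers and positive when $\eta_{xc}>0$, such that
\begin{equation}
\label{eq:weights}
    \sum_{x\to c}\frac{\Var_c\phi_{xc}}{b_{xc}}\le1\quad\text{for every }c.
\end{equation}
The Minkowski and Cauchy--Schwarz inequalities give $P_c(\sum_{x\to c}r_{xc})^2\le e^{4H}\sum_{x\to c}b_{xc}a_{xc}^2$. In \eqref{eq:expand}, use $2uv\ge-\theta u^2-v^2/\theta$ for a constant $\theta\in(0,1)$, and then $a_{xc}^2\le P_cU_x^2$. We obtain
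\begin{equation*}
    \E(\mathcal GF)^2\ge\sum_x\E\Bigl[\Bigl\{1-\theta I\{x\text{ is a time}\}-e^{4H}\Bigl(\frac{b_x}\theta+\varrho_x\Bigr)\Bigr\}U_x^2\Bigr],
\end{equation*}
where $b_x=\sum_{c:x\to c}b_{xc}$ and $\varrho_x=\sum_{c:x\to c}\eta_{xc}^2/18$. By \eqref{eq:rows}, $\varrho_i\le mH^2/9$ and $\varrho_c\le2H^2/9$. Since $e^{4H}(1-5H)\le1-H$, inequality \eqref{eq:bochner} holds provided that, for all $i$ and $c$,
\begin{equation}
\label{eq:goal}
    \frac{b_i}\theta+\varrho_i\le1-5H,
    \qquad
    e^{4H}\Bigl(\frac{b_c}\theta+\varrho_c\Bigr)\le1-\theta-H.
\end{equation}

\emph{Step 3: weights under \eqref{eq:general}.}
Let $\xi=\sqrt H<1/5$, so that $mH=e(1-5\xi)$. Take $\theta=1-3\xi/2$ and
\begin{equation*}
    b_{ic}=\frac{\eta_{ic}}{e(1-2\xi)}\quad(i\ne i_c),\qquad
    b_{i_cc}=\frac{H^2}{9\xi},\qquad
    b_{c'c}=\frac{\eta_{c'c}}{e\xi}.
\end{equation*}
By \Cref{lem:one}, the three types contribute at most $1-2\xi$, $\xi$ and $\xi$ to \eqref{eq:weights}. For a center,
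\begin{equation*}
    b_i\le\frac{1-5\xi}{1-2\xi}+\frac{e\xi}9\le1-\frac{8\xi}3,
    \qquad\text{so}\qquad
    \frac{b_i}\theta+\varrho_i\le1-\frac{7\xi}6+\frac H3\le1-5H.
\end{equation*}
For a time, $b_c\le2\xi/e$. As $\theta\ge0.7$ and $e^{4H}<1.18$, we get $e^{4H}(b_c/\theta+\varrho_c)\le5\xi/4\le1-\theta-H$. This proves \eqref{eq:goal}.

\emph{Step 4: weights under \eqref{eq:sharp}.}
Now $H\le1/30$. Call an animal \emph{free} on occasion $j$ if it has not been removed earlier and is not caught on that occasion. Let $B_{kj}$ be the sum of $h_k(s_i)$ over the free animals, and $W_{kj}$ the sum over the animals caught on occasion $j$. We first show that
\begin{equation}
\label{eq:few}
    \sum_{j=1}^mI\{B_{kj}<10\}\min(1,W_{kj})\le11\kappa.
\end{equation}
In a single-catch survey, $B_{kj}+W_{kj}=\sum_ih_k(s_i)=:Q_k$ for every $j$. If $Q_k>0$, each term of \eqref{eq:few} is at most $11W_{kj}/Q_k$, and $\sum_jW_{kj}\le\kappa Q_k$; if $Q_k=0$, all terms vanish. In a removal survey, $B_{k,j-1}=B_{kj}+W_{kj}$. The first occasion with $B_{kj}<10$ contributes at most $1$, and the later $W_{kj}$ sum to less than $10$.

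Define
\begin{equation*}
    \Gamma_{kj}=\frac1{R_*}+\frac{2H}3+\frac23I\{B_{kj}<10\}\min(1,W_{kj}).
\end{equation*}
For a capture $c$ at trap $k$ on occasion $j$, take $b_{ic}=\Gamma_{kj}\eta_{ic}$ for the free animals, and $b_{xc}=2\eta_{xc}$ for every other $x\to c$.

To check \eqref{eq:weights}, put $B=B_{kj}$, $W=W_{kj}+H$ and $\omega=\min(1/e,W/9)$. Then $B\le A'\le B+W$. The slopes $\eta_{xc}$ sum to at most $W$ over the animals caught on occasion $j$, and also over the times $c'\to c$. By \Cref{lem:one}(iii), these two groups together contribute at most $\omega$. The free animals contribute $B\Var_c(t_c)/\Gamma_{kj}$. Since $1/(1-\omega)\le\min(8/5,e^{2W/9})$, parts (i) and (ii) of the lemma give
\begin{equation*}
    \frac{B\Var_c(t_c)}{1-\omega}\le\min\Bigl(\frac{e^{11W/9}}{R_*},\ \frac8{15},\ \frac8{5B}\Bigr)\le\Gamma_{kj}.
\end{equation*}
For the last inequality, if $B\ge10$ then $8/(5B)<1/6<1/R_*$. If $B<10$, note that the minimum of the first two terms has slope at most $(11/9)(8/15)<2/3$ in $W$, so it is at most $1/R_*+(2/3)\min(1,W)$. This proves \eqref{eq:weights}.

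Take $\theta=1-8H$. Each occasion on which animal $i$ is caught contributes at most $4H$ to $b_i$. Using \eqref{eq:few}, $mH<6$ and equality in \eqref{eq:sharp},
\begin{equation*}
    b_i+\varrho_i\le H\Bigl(\frac m{R_*}+4+\frac{22\kappa}3+4\kappa+\frac23\Bigr)\le H\Bigl(\frac m{R_*}+16\kappa\Bigr)\le1-14H\le\theta(1-5H).
\end{equation*}
For a time, $b_c\le4H$. As $\theta\ge11/15$ and $e^{4H}<1.15$, we get $e^{4H}(b_c/\theta+\varrho_c)\le7H=1-\theta-H$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{From sampling to the likelihood}

\begin{proof}[Proof of \Cref{thm:main}(a)]
Let $\pmb t^-$ be the vector of left endpoints of the windows, and put
\begin{equation*}
    Y=\sum_i\{X_i(s_i,\pmb t)-X_i(s_i,\pmb t^-)\},\qquad\text{so that}\qquad0\le Y\le NmH\le6N.
\end{equation*}
Let $L_0$ be \eqref{eq:lik} with $X_i(s,\pmb t^-)$ in place of $X_i(s,\pmb t)$. It is an explicit product, and it vanishes exactly when $L$ does. Otherwise $L=L_0\,\E_{\mu_0}e^{-Y}$, where $\mu_0$ is the product measure under which the times are uniform on their windows and $s_i$ has mass proportional to the summand in \eqref{eq:lik} at $\pmb t^-$.

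For $0\le\beta\le1$, the measure $\mu_\beta\propto e^{-\beta Y}\mu_0$ has the form \eqref{eq:post}, with hazards $\beta h_k$ and suitable $\pi_i$. So \Cref{prop:gap} applies to it. The transition operator is an average of orthogonal projections, and $\d\mu_0/\d\mu_\beta\le e^{6N}$. After $T$ updates started from $\mu_0$, the total variation distance from $\mu_\beta$ is therefore at most $\exp[3N-T/\{36m(N+M)\}]$.

Now write
\begin{equation*}
    \frac L{L_0}=\prod_{r=0}^{6N-1}\E_{\mu_{r/(6N)}}e^{-Y/(6N)},
\end{equation*}
and estimate each factor by an average over $S$ independent runs. The averaged variable lies in $[1/e,1]$, so its relative variance is less than $2$. With exact samples, the product is unbiased and has relative variance at most $(1+2/S)^{6N}-1$. By Chebyshev's inequality, some $S=O(N/\varepsilon^2)$ gives the required accuracy with probability $9/10$. Some $T=O[m(N+M)\{N+\log(1/\varepsilon)\}]$ makes the total variation error of all $6NS$ runs together less than $1/20$.

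Polynomially many bits of precision suffice. Each conditional law is Lipschitz in total variation as a function of the other times, with a constant at most exponential in the input size. A rounded chain can thus be coupled to the rounding of the exact chain, with failure probability below $1/20$ over all updates.
\end{proof}

\begin{proof}[Proof of \Cref{cor:pois}]
The likelihood is $(\bar N^n/n!)\sum_{r\ge0}p_rZ_r$, where $p_r=e^{-\bar N}\bar N^r/r!$ and $Z_r$ is the integral in \eqref{eq:lik} for $N=n+r$. An uncaught animal contributes a factor of at most $1$, so $Z_r$ is nonincreasing. Truncation at $r_0$ therefore has relative error at most $\sum_{r>r_0}p_r/\sum_{r\le r_0}p_r$, and $r_0=O\{\bar N+\log(2/\varepsilon)\}$ is enough. Estimate each retained term by \Cref{thm:main}(a), taking medians of repeated runs to make all the estimates accurate simultaneously.
\end{proof}

\section{Proofs of hardness}

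\subsection{A bistable pair of sites}

\begin{lem}
\label{lem:gadget}
For every $R_1>R_*$ there are rational numbers $R\in(R_*,R_1)$ and $b>0$ such that
\begin{equation*}
    J(x)=-x\log x-(1-x)\log(1-x)+\frac R{2b}\bigl[\psi(2bx)+\psi\{2b(1-x)\}\bigr]
\end{equation*}
has exactly two maximizers on $[0,1]$, namely $x_*\in(0,1/2)$ and $1-x_*$, and $J''(x_*)<0$.
\end{lem}

\begin{proof}
With $\chi(b)=b\psi''(b)$, we have
\begin{equation*}
    J''(x)=\frac{Rg_b(x)-1}{x(1-x)},\qquad g_b(x)=(1-x)\chi(2bx)+x\chi\{2b(1-x)\}.
\end{equation*}
The function $\chi$ is analytic and vanishes at $0$ and at infinity. Let $b_0$ be its largest maximizer. Then $g_{b_0}$ attains its maximum $1/R_*$ on $[0,1]$ only at $1/2$, and by analyticity $g_{b_0}'<0$ just to the right of $1/2$. So, for rational $R$ slightly above $R_*$, the function $Rg_{b_0}-1$ is positive at $1/2$, is negative at $1$, and has exactly one zero in between, which is simple. The same holds for rational $b$ near $b_0$. Since $J'(1/2)=0$ and $J'(1-)=-\infty$, the derivative $J'$ has exactly one zero in $(1/2,1)$, and $J''<0$ there. Finally, $J$ is symmetric about $1/2$.
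\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of \Cref{thm:main}(b)]
Apply \Cref{lem:gadget} with $R_1=(m-1)H$, and let $h_0=R/(m-1)<H$. Implied constants below depend only on $m$ and $H$. The function $z(x)=-R\psi'(2bx)$ is smooth and strictly decreasing. Put
\begin{equation*}
    \zeta=z(x_*)-z(1-x_*)>0,\qquad\rho=\log\cosh(\zeta/2)\in(0,\zeta/2).
\end{equation*}
Bisection on $J'$ computes $x_*$, and hence these constants, to inverse-polynomial accuracy in polynomial time.

\emph{Step 1: the graph.}
Computing the independence number $\alpha$ is NP-hard for planar graphs of maximum degree three \citep{garey1977}. Such a graph can be drawn in polynomial time on a grid of polynomial size, with its edges as noncrossing grid paths \citep{tamassia1989}. Dilate the drawing by $10$ and make every integer point on a path a vertex, except that on each path we omit the midpoint of one dilated grid segment. Each original edge receives an even number of new vertices, and each added pair raises $\alpha$ by one. So it suffices to compute $\alpha(G)$ for the resulting graph $G$. Let $w$ be its number of vertices, which we may assume is large.

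Give each vertex $v$ a twin $v'$ at distance $1/4$, in an axis direction not used by an edge at $v$. Let $\mathcal S$ be the set of vertices and twins, which we call sites. The sites nearest to the midpoint of an edge, or of a pair $vv'$, are exactly its two endpoints.

Let $q=w^2$. Let $K_0$ be a fixed integer multiple of $q^2$ such that $n_0=2bK_0/h_0$ is an integer, and set $\lambda_0=h_0/K_0$. Choose nonnegative integers
\begin{equation*}
    q_v=q\{(\zeta/2-\rho)\deg v+\rho\}/\zeta+O(1).
\end{equation*}
Form a list of target points containing the midpoint of each pair $vv'$ a total of $n_0$ times, the midpoint of each edge $q$ times, and each twin $v'$ a total of $q_v$ times.

\emph{Step 2: the survey.}
There are $K_0$ \emph{inner} traps at each site and one \emph{outer} trap for each entry in the list. Every inner trap catches a new animal on each of the first $m-1$ occasions. Every outer trap catches a new animal on the last occasion. There are no other captures, no times are recorded, and $N=n=O(wq^2)=O(w^5)$. These data are valid for both types of survey.

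Dilate the picture by $8N$, so that all sites and targets lie in $N\mathbb Z^2$. Choose $\Delta\in N\mathbb Z^2$ of length between three and four times the diameter of $\mathcal S$. Put the outer trap for target $y$ at $y-\Delta$, and take
\begin{equation*}
    \mathcal E=\mathcal S\cup(\mathcal S+\Delta),\qquad f(s)\propto2^{2\langle s,\Delta\rangle},\qquad h_k(s)=\lambda_02^{-\|s-x_k\|^2}.
\end{equation*}
The hazard is half-normal, and all numbers are rational with polynomially many bits. Every hazard is at most $\lambda_02^{-N^2}$, except that of an inner trap at its own site. Hence \eqref{eq:H} holds for large $w$.

By \eqref{eq:lik},
\begin{equation}
\label{eq:CZ}
    L=C\,\E e^{-X},\qquad X=\sum_iX_i(s_i,\pmb t)\in[0,NmH],\qquad C=\prod_c\sum_sf(s)h_{k_c}(s),
\end{equation}
where all coordinates are independent, the times are uniform, and the center of an animal caught at trap $k$ has mass proportional to $f(s)h_k(s)$. As a function of $s$,
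\begin{equation*}
    f(s)h_k(s)\propto2^{-\|s-x_k-\Delta\|^2}.
\end{equation*}
Up to total variation error $|\mathcal E|2^{-N^2}$, this center is therefore uniform on the mesh points nearest to $x_k+\Delta$. For an outer trap these are the sites nearest to its target. For an inner trap there is one such point, and it lies in $\mathcal S+\Delta$, where there are no traps.

Replace the laws of the centers by these uniform laws, and set the small hazards in $X$ to zero. The resulting change in $\E e^{-X}$ is at most a polynomial in $N$ times $2^{-N^2}$, which is negligible compared with $e^{-NmH}$. An animal caught in an inner trap now has zero exposure. An animal with center $s\in\mathcal S$, caught in an outer trap at time $t$, has exposure $Z_s+h_0t$. Here $Z_s$ is $\lambda_0$ times the sum of the $p=(m-1)K_0$ closing times at $s$. Integrating out the outer capture times shows that $L=\{1+o(1)\}C'\Phi$, where $C'$ is explicit and
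\begin{equation*}
    \Phi=\E\Biggl[\prod_v\bigl(e^{-Z_v}+e^{-Z_{v'}}\bigr)^{n_0}e^{-q_vZ_{v'}}\prod_{uv\in E(G)}\bigl(e^{-Z_u}+e^{-Z_v}\bigr)^q\Biggr].
\end{equation*}

\emph{Step 3: the size of $\Phi$.}
The $Z_s$ are independent. We have $p\lambda_0=R$, $n_0\lambda_0=2b$ and $p\lambda_0^2=O(q^{-2})$. So, for $0\le l\le n_0$ and $0\le l'=O(q)$, Taylor's theorem gives
\begin{equation*}
    \log\E e^{-(l+l')Z_s}=p\,\psi\{(l+l')\lambda_0\}=p\,\psi(l\lambda_0)-l'z(l/n_0)+O(1).
\end{equation*}
Expand all powers in $\Phi$, and let $n_0x_v$ be the exponent of $e^{-Z_v}$ taken from the factor for the pair $vv'$. Apply the last display at each site, and sum again over the terms from the edge factors. Stirling's formula, and the fact that there are $(n_0+1)^w$ vectors $\pmb x$, then give
\begin{align*}
    \log\Phi&=\max_{\pmb x}\Bigl\{n_0\sum_vJ(x_v)+\Xi(\pmb x)\Bigr\}+O(w\log q),\\
    \Xi(\pmb x)&=q\sum_{uv\in E(G)}\log\bigl\{e^{-z(x_u)}+e^{-z(x_v)}\bigr\}-\sum_vq_vz(1-x_v),
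\end{align*}
where each $x_v$ ranges over the multiples of $1/n_0$ in $[0,1]$.

The function $\Xi$ is $O(q)$-Lipschitz in each coordinate. By \Cref{lem:gadget}, there is a constant $a>0$ such that moving $x_v$ a distance $d$ to the nearer maximizer of $J$ raises $n_0J(x_v)$ by at least $an_0d^2$. The net loss from this move is at most $O(qd)-an_0d^2\le O(1)$. Conversely, rounding a maximizer of $J$ to the grid costs $O(1)$. We may therefore take the maximum over $\{x_*,1-x_*\}^w$ instead.

On this set, write $y_v=I\{x_v=x_*\}$. Checking the possible values gives
\begin{equation*}
    \log\bigl\{e^{-z(x_u)}+e^{-z(x_v)}\bigr\}=\log2-z(1-x_*)-(\zeta/2-\rho)(y_u+y_v)-2\rho y_uy_v
\end{equation*}
and $z(1-x_v)=z(x_*)-\zeta y_v$. Let $\Xi_0$ be the value of $\Xi$ when all $y_v=0$. By the choice of $q_v$,
\begin{equation*}
    \Xi(\pmb x)=\Xi_0+q\rho\Bigl(\sum_vy_v-2\sum_{uv\in E(G)}y_uy_v\Bigr)+O(w).
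\end{equation*}
The maximum of the expression in parentheses is $\alpha(G)$, because dropping a chosen vertex that has a chosen neighbor increases it. Consequently
\begin{equation*}
    \log L=\log C'+wn_0J(x_*)+\Xi_0+q\rho\,\alpha(G)+O(w\log q).
\end{equation*}
The first three terms can be computed to within $1$ in polynomial time. Both $w\log q$ and $N^{1/3}=O(w^{5/3})$ are $o(q)$. Knowing $\log L$ to within $N^{1/3}$ therefore determines $\alpha(G)$.
\end{proof}

\subsection{High precision}

\begin{proof}[Proof of \Cref{thm:main}(c)]
We use polynomial interpolation. Take a hard instance from part (b) with hazard bound $6$, and multiply $\lambda_0$ by $\beta$. By \eqref{eq:CZ}, the likelihood becomes $C\beta^MZ(\beta)$, where $Z(\beta)=\E e^{-\beta X}$ and $0\le X\le\Lambda:=6mN$. Fix a rational $\beta_0\in(0,\min(1,H/6)]$. For $0<\beta\le\beta_0$, the modified instance satisfies \eqref{eq:H}.

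Let $d=\lceil e^2\Lambda\rceil$, and interpolate $Z$ at the points $r\beta_0/d$, $r=1,\dots,d$. Since $|Z^{(d)}|\le\Lambda^d$ on $[0,1]$, the interpolation error at $1$ is at most $\Lambda^d/d!\le e^{-d}$. This is negligible compared with $Z(1)\ge e^{-\Lambda}$. The Lagrange coefficients at $1$ are at most $(d/\beta_0)^d$ in absolute value, and $Z\le1$. Hence $d$ likelihood evaluations, each with $\log(1/\varepsilon)=O(N\log N)$, determine $Z(1)$ within a factor of $2$. This is NP-hard by part (b).
\end{proof}

\end{document}
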